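# A SHORT PROOF OF THE LIMIT THEOREMS BEHIND THE RATIO TEST FOR JUMPS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the joint central limit theorem for power variations at two sampling frequencies, on which the Aït-Sahalia–Jacod test for jumps rests. The jumps are split at the square root of the sampling interval. A single algebraic inequality then yields both the law of large numbers and the first-order error term, whatever the jump activity. In the absence of jumps, a Gaussian integration by parts removes the bias. In both cases the error is reduced to a weighted functional of Brownian increments, and no limit theorem for semimartingales or martingale arrays is needed. The assumptions are slightly weaker than the original ones.

**1. Introduction.** Anyone who models a price observed at high frequency must decide whether to allow for jumps. Aït-Sahalia and Jacod (2009) base this decision on the sum of the $p$th absolute powers of the increments, computed at two sampling frequencies. The ratio of the two sums has one known limit on discontinuous paths and another on continuous paths. Their main result, Theorem 2 below, is the joint central limit theorem for the two sums under each alternative. It is what makes it possible to calibrate the test.

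The existing proofs are long. The original one extends to two frequencies the arguments of Jacod (2008), Jacod and Protter (1998) and Barndorff-Nielsen et al. (2006). A systematic treatment is in Jacod and Protter (2012), Chapters 5 and 11, and an outline in Podolskij and Vetter (2010). When there are jumps, these proofs cut them at a fixed level and treat the large ones on an event where they are isolated. They then apply Itô's formula to the powers of the remaining increments, estimate the resulting terms, and remove the cutoff. The same scheme is used by Podolskij, Schmidt and Vetter (2015) and, recently, by Guo (2026a). When there are no jumps, the usual proof goes through the stable limit theorem for martingale arrays [Jacod and Shiryaev (2003), Theorem IX.7.28], applied to functions of several successive increments.

Our proof rests on three observations.

1. For a sampling interval $h$, cut the jumps at $\sqrt h$. What lies below the cut has moments of the same order as a Brownian increment. The number of jumps above the cut in one interval is Poisson with bounded mean. An elementary inequality (Lemma 2) then controls all the jumps at once. We neither isolate jumps nor apply Itô's formula to the observed process.
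2. Without jumps, the only delicate term is the bias due to the drift and to leverage. After one integration by parts, it is controlled by the facts that $|x|^p$ has an odd first derivative and an even second derivative.
3. Both steps give expansions that hold in probability for a single, arbitrary $h$. They can therefore be used at the two frequencies simultaneously. The joint law then comes from the Riemann–Lebesgue lemma in the first case, and from the classical central limit theorem in the second.

To our knowledge the argument in the first point is new, although cutoffs depending on $h$ are common; Guo (2026a), for instance, uses $h^{1/4}$ near an isolated jump. The other ingredients are known, and the gain comes from how they are combined. We take the localization, the conditioning on Poisson atoms and the freezing of the volatility at a jump from Jacod and Protter (2012). The asymptotic uniformity of fractional parts goes back to Tukey (1938) and is used in Jacod and Protter (1998). The parity argument and the use of martingale representation appear in Barndorff-Nielsen et al. (2006), and an $L^2$ approximation of the leverage coefficient appears in Guo (2026b). For the passage from mixing limits to sums with random weights, see Aldous and Eagleson (1978) and Corcuera, Nualart and Podolskij (2014). The general theory also gives functional convergence and covers other test functions. We do not seek these extensions, which the test does not need.

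Section 2 sets out the model and Section 3 the statistic. The limit theorems are stated in Section 4 and the resulting tests in Section 5. All proofs are gathered in Section 6, where the main theorem occupies Sections 6.1–6.3.

**2. Setting and assumptions.** We work on a filtered space $(\Omega,\mathcal F,(\mathcal F_s),\mathbb P)$ satisfying the usual conditions. Relative to this filtration, $W$ and $W'$ are independent Wiener processes, and $\mu$ is a Poisson random measure on $\mathbb R_+\times E$ with compensator $\nu(ds,dx)=ds\,\lambda(dx)$, where $\lambda$ is $\sigma$-finite. Let $\kappa$ be continuous, compactly supported and equal to the identity near $0$, and let $\kappa'(x)=x-\kappa(x)$. With $\star$ denoting integration against a random measure, the observed process and its volatility are

$$
\begin{aligned}
X&=X_0+\int_0^\cdot b_s\,ds+\int_0^\cdot\sigma_s\,dW_s+\kappa(\delta)\star(\mu-\nu)+\kappa'(\delta)\star\mu,\\
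\sigma&=\sigma_0+\int_0^\cdot\tilde b_s\,ds+\int_0^\cdot\tilde\sigma_s\,dW_s+\int_0^\cdot\tilde\sigma'_s\,dW'_s+\kappa(\tilde\delta)\star(\mu-\nu)+\kappa'(\tilde\delta)\star\mu .
\end{aligned}
$$

Here $b,\tilde b,\tilde\sigma,\tilde\sigma'$ are optional and $\delta,\tilde\delta$ are predictable. The following is assumed throughout.

ASSUMPTION 1. (a) The paths of $b,\tilde b,\tilde\sigma,\tilde\sigma'$ are locally bounded.

(b) There is a nonrandom $\gamma\ge0$ with $\int(\gamma^2\wedge1)\,d\lambda<\infty$ such that the paths of $s\mapsto\sup_x(|\delta(s,x)|+|\tilde\delta(s,x)|)/\gamma(x)$ are locally bounded (with $0/0=0$).

(c) $\int_0^t|\sigma_s|\,ds>0$ a.s. for all $t>0$.

This is implied by Assumption 1 of Aït-Sahalia and Jacod (2009), whose one-sided continuity conditions we do not need. The volatility may vanish, may be correlated with $X$, and may jump together with $X$.

**3. The statistical problem.** Fix $t>0$, an integer $k\ge2$ and a sequence $\Delta_n\to0$. From the values $X_{i\Delta_n}$ with $i\Delta_n\le t$, one wants to choose between

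$$\Omega_t^c=\{X\text{ is continuous on }[0,t]\}\qquad\text{and}\qquad\Omega_t^j=\Omega\setminus\Omega_t^c .$$

With $\Delta X_s=X_s-X_{s-}$, set

$$A(p)=\int_0^t|\sigma_s|^p ds,\qquad B(p)=\sum_{s\le t}|\Delta X_s|^p,\qquad D(p)=\sum_{s\le t}|\Delta X_s|^p(\sigma_{s-}^2+\sigma_s^2).$$

The realized power variation and the test statistic are

$$\widehat B(p,h)=\sum_{i=1}^{[t/h]}|X_{ih}-X_{(i-1)h}|^p,\qquad \widehat S_n=\frac{\widehat B(p,k\Delta_n)}{\widehat B(p,\Delta_n)} .$$

THEOREM 1. *If $p>2$, then $\widehat S_n$ converges in probability to $1$ on $\Omega_t^j$ and to $k^{p/2-1}$ on $\Omega_t^c$.*

Any fixed threshold strictly between these two limits therefore gives a consistent decision rule.

**4. Central limit theorems.**

4.1. *Power variations.* Variables $\xi_n$ converge *stably* to $\xi$, defined on an extension of the space, if $\mathbb E[Y\varphi(\xi_n)]\to\mathbb E[Y\varphi(\xi)]$ for all bounded $\mathcal F$-measurable $Y$ and all bounded continuous $\varphi$. They do so *on* an event if this holds for all $Y$ vanishing outside that event.

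Let $V_1,V_2,\dots$ be independent $N(0,1)$ variables, and put

$$f(x)=|x|^p,\qquad m_r=\mathbb E|V_1|^r,\qquad m_{k,p}=\mathbb E\big(|V_1|^p\,|V_1+\sqrt{k-1}\,V_2|^p\big).$$

Let $u$ be uniform on $[0,1]$ and $L$ uniform on $\{0,\dots,k-1\}$, independent of each other and of the $V_j$, and set

$$\xi=\big(\sqrt u\,V_1,\ \sqrt{1-u}\,V_2,\ \sqrt L\,V_3,\ \sqrt{k-1-L}\,V_4\big).\tag{1}$$

On a product extension, attach to the jump times $T$ of $X$ independent copies $\xi_T$ of $\xi$, independent of $\mathcal F$. For $p>3$ define

$$Z=\sum_{T\le t}f'(\Delta X_T)(\sigma_{T-}\xi_T^1+\sigma_T\xi_T^2),\qquad Z'=\sum_{T\le t}f'(\Delta X_T)(\sigma_{T-}\xi_T^3+\sigma_T\xi_T^4).\tag{2}$$

These series converge absolutely, since $B(p-1)<\infty$.

THEOREM 2. (a) *If $p>3$, then*

$$\Delta_n^{-1/2}\big(\widehat B(p,\Delta_n)-B(p),\ \widehat B(p,k\Delta_n)-B(p)\big)$$

*converges stably to $(Z,Z+Z')$. Given $\mathcal F$, the variables $Z$ and $Z'$ are centered, and*

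$$\mathbb E(Z'^2\mid\mathcal F)=\tfrac{k-1}{2}\,p^2D(2p-2).$$

*They are conditionally Gaussian if $X$ and $\sigma$ have no common jumps.*

(b) *If $p\ge2$, then*

$$\Delta_n^{-1/2}\big(\Delta_n^{1-p/2}\widehat B(p,\Delta_n)-m_pA(p),\ \Delta_n^{1-p/2}\widehat B(p,k\Delta_n)-k^{p/2-1}m_pA(p)\big)$$

*converges stably on $\Omega_t^c$ to a pair $(Y,Y')$. Given $\mathcal F$, this pair is centered Gaussian with covariance $A(2p)\,C$, where*

$$C=\begin{pmatrix}m_{2p}-m_p^2&m_{k,p}-k^{p/2}m_p^2\\ m_{k,p}-k^{p/2}m_p^2&k^{p-1}(m_{2p}-m_p^2)\end{pmatrix}.$$

Part (b) was originally stated for continuous $X$, which is the case $\Omega_t^c=\Omega$.

4.2. *The ratio.* Put

$$M(p,k)=m_p^{-2}\big(k^{p-2}(1+k)m_{2p}+k^{p-2}(k-1)m_p^2-2k^{p/2-1}m_{k,p}\big).$$

THEOREM 3. (a) *If $p>3$, then $\Delta_n^{-1/2}(\widehat S_n-1)$ converges stably on $\Omega^j_t$ to $Z'/B(p)$. Given $\mathcal F$, this limit is centered with variance $(k-1)p^2D(2p-2)/(2B(p)^2)$, and it is Gaussian if $X$ and $\sigma$ have no common jumps.*

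(b) *If $p\ge2$, then $\Delta_n^{-1/2}(\widehat S_n-k^{p/2-1})$ converges stably on $\Omega_t^c$ to a variable which, given $\mathcal F$, is centered Gaussian with variance $M(p,k)A(2p)/A(p)^2$.*

**5. Testing for jumps.** For completeness we also derive the tests, with the variance estimators of Aït-Sahalia and Jacod (2009). Write $\Delta_i^nX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$, all indices being restricted to $1,\dots,[t/\Delta_n]$. Let $v_n=v_0\Delta_n^\varpi$ with $v_0>0$ and $0<\varpi<1/2$. Take integers $k_n\to\infty$ with $k_n\Delta_n\to0$, and set

$$\widehat A(r)=\frac{\Delta_n^{1-r/2}}{m_r}\sum_i|\Delta_i^nX|^r1_{\{|\Delta_i^nX|\le v_n\}},\qquad \widetilde A(r,d)=\frac{\Delta_n^{1-rd/2}}{m_r^d}\sum_i\prod_{j=0}^{d-1}|\Delta^n_{i+j}X|^r,$$

$$\widehat D(r)=\sum_i|\Delta_i^nX|^r\,\hat s_i,\qquad \hat s_i=\frac1{k_n\Delta_n}\sum_{j:\,0<|j-i|\le k_n}(\Delta_j^nX)^21_{\{|\Delta_j^nX|\le v_n\}}.$$

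Let

$$\widehat V_n^j=\frac{\Delta_n(k-1)p^2\widehat D(2p-2)}{2\widehat B(p,\Delta_n)^2}.$$

Let $\widehat V_n^c$ denote either of the following, where $d=[p]+1$:

$$\Delta_nM(p,k)\frac{\widehat A(2p)}{\widehat A(p)^2}\qquad\text{or}\qquad\Delta_nM(p,k)\frac{\widetilde A(p/d,2d)}{\widetilde A(p/d,d)^2}.$$

Standardizing on $\Omega_t^j$ requires a nonzero limiting variance. In part (b) below we therefore assume that $D(2p-2)>0$ a.s. on $\Omega_t^j$. This condition is implicit in the original standardization, and it holds when $\sigma$ does not vanish. Let $z_\alpha$ be the upper $\alpha$-quantile of $N(0,1)$. Conditioning events are assumed to have positive probability.

THEOREM 4. *Let $p>3$ and $\alpha\in(0,1)$.*

(a) *The probability of $\{\widehat S_n<k^{p/2-1}-z_\alpha(\widehat V_n^c)^{1/2}\}$ tends to $\alpha$ given $\Omega_t^c$. It tends to $1$ given $\Omega_t^j$, provided $\varpi>1/2-1/p$ when the first version of $\widehat V_n^c$ is used.*

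(b) *Given $\Omega_t^j$, the probability of $\{\widehat S_n>1+(\widehat V_n^j/\alpha)^{1/2}\}$ has upper limit at most $\alpha$. If $X$ and $\sigma$ have no common jumps, that of $\{\widehat S_n>1+z_\alpha(\widehat V_n^j)^{1/2}\}$ tends to $\alpha$. Given $\Omega_t^c$, both probabilities tend to $1$.*

**6. Proofs.**

6.1. *Preliminaries.* Constants $K$ may change from line to line and never depend on $n$ or on the mesh $h\in(0,1]$. A *block* is an interval $I=(a,a+h]$ with $a\in\{0,h,2h,\dots\}$, and $\sum_I$ runs over the blocks contained in $[0,t]$. We write $\Delta_IX=X_{a+h}-X_a$, $U_I=\Delta_IW/\sqrt h$ and $\mathbb E_a=\mathbb E(\cdot\mid\mathcal F_a)$. For $p\ge2$, Taylor's formula gives

$$|f(x+e)-f(x)-f'(x)e|\le K(|x|^{p-2}e^2+|e|^p).\tag{3}$$

*Localization.* Replace $\delta$ by $\delta1_{\{|\delta|\le m(\gamma\wedge1)\}}$, and likewise $\tilde\delta$. Replace each of $b,\tilde b,\tilde\sigma,\tilde\sigma',\sigma_0$ by $0$ where its modulus exceeds $m$, and stop the resulting volatility when it leaves $[-m,m]$. By the local character of stochastic integrals, this changes $(X,\sigma)$ on $[0,t]$ only on an event whose probability tends to $0$ as $m\to\infty$. Since $|\kappa'(x)|\le Kx^2$, compensating the remaining jumps adds a bounded drift. Condition (c) of Assumption 1 is used only when forming ratios, so for all other statements we may assume the following.

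ASSUMPTION 2. We have

$$X=X_0+\int_0^\cdot b_s\,ds+\int_0^\cdot\sigma_s\,dW_s+\delta\star(\mu-\nu),\qquad \sigma=\sigma_0+\int_0^\cdot\tilde b_s\,ds+\int_0^\cdot\tilde\sigma_s\,dW_s+\sigma^\perp .$$

Here $b,\sigma,\tilde b,\tilde\sigma,\gamma$ are bounded, $|\delta|\le\gamma$ and $\int\gamma^2d\lambda<\infty$. The process $\sigma^\perp$ is a square-integrable martingale with $\langle\sigma^\perp,W\rangle=0$ and $d\langle\sigma^\perp\rangle_s\le K\,ds$.

In particular, for $a\le s\le a+t+1$,

$$|\mathbb E_a(\sigma_s-\sigma_a)|+\mathbb E_a(\sigma_s-\sigma_a)^2\le K(s-a).\tag{4}$$

*Conditioning on atoms.* For a measurable $\Lambda\subset E$, let $\mathcal G_\Lambda$ be generated by the restriction of $\mu$ to $\mathbb R_+\times\Lambda$. The $\sigma$-field $\mathcal F_s$, the increments of $W$ after $s$, and the restrictions of $\mu$ to $(s,\infty)\times\Lambda$ and to $(s,\infty)\times\Lambda^c$ are independent [Ikeda and Watanabe (1989), Theorem II.6.3]. Hence, in the filtration $(\mathcal F_s\vee\mathcal G_\Lambda)$, $W$ is still a Wiener process and the restriction of $\mu$ to $\Lambda^c$ is still Poisson. Stochastic integrals against them are unchanged, as one sees from elementary integrands and the isometry.

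The Burkholder–Davis–Gundy inequality and Kunita's inequality [Applebaum (2009), Theorem 4.4.23] can thus be applied given $\mathcal G_\Lambda$. For $r\ge2$ they give

$$
\begin{aligned}
\mathbb E\Big(\Big|\int_I\sigma\,dW\Big|^r\,\Big|\,\mathcal G_\Lambda\Big)&\le K_rh^{r/2},\\
\mathbb E\Big(\Big|\int_I\!\int_{\Lambda^c}\delta\,d(\mu-\nu)\Big|^r\,\Big|\,\mathcal G_\Lambda\Big)&\le K_r\Big(h\int_{\Lambda^c}\gamma^2d\lambda\Big)^{r/2}+K_rh\int_{\Lambda^c}\gamma^rd\lambda .
\end{aligned}\tag{5}
$$

*Stable convergence.* We use two standard facts [Aldous and Eagleson (1978); Jacod and Protter (2012), Section 2.2]. First, a stably convergent sequence converges jointly with any sequence that converges in probability. Second, suppose that $\xi_n^m\to\xi^m$ stably for each $m$, that $\xi^m\to\xi$ in probability, and that $\lim_m\limsup_n\mathbb E|\xi_n-\xi_n^m|=0$. Then $\xi_n\to\xi$ stably.

For a compactly supported step function $g$, write $W(g)=\int g\,dW$.

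LEMMA 1. *Let $\mathbf T$ be a random vector, possibly constant, and let $\xi_n$ be $\sigma(\mathbf T,W)$-measurable random vectors. Suppose that, for all $w$,*

$$\mathbb E[Ye^{iw\cdot\xi_n}]\to\mathbb E[Y]\,\mathbb E[e^{iw\cdot\xi}]$$

*whenever $Y=\psi(\mathbf T)e^{iW(g)}$ with $\psi$ bounded and $g$ a step function. Then $\xi_n$ converges stably to a copy of $\xi$ independent of $\mathcal F$.*

PROOF. These $Y$ span a dense subspace of $L^1(\sigma(\mathbf T,W))$. The convergence therefore holds for all $Y$ in that space and, by conditioning, for all $Y\in L^1(\mathcal F)$. Apply Lévy's continuity theorem under each probability of the form $Y\cdot\mathbb P$. $\square$

6.2. *Proof of Theorem 2(a).* We begin with the algebraic inequality.

LEMMA 2. *Let $p\ge2$. For all $N\ge0$ and all real $z,y_1,\dots,y_N$,*

$$\Big|f\Big(z+\sum_jy_j\Big)-\sum_jf(y_j)-z\sum_jf'(y_j)\Big|\le K\Big(|z|^p+z^2\sum_j|y_j|^{p-2}+N^{p-1}\sum_{j\ne l}|y_j|^{p-1}|y_l|\Big),$$

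*where $K$ depends only on $p$.*

PROOF. We may assume that $N\ge1$ and that $y=|y_1|$ is the largest of the $|y_j|$. Put $S=\sum_{j\ge2}|y_j|$. Apply (3) with $x=y_1$ and $e=z+\sum_{j\ge2}y_j$. Note also that $\sum_{j\ge2}|y_j|^r\le y^{r-1}S$ for $r=p$ and $r=p-1$. The left side is thus at most

$$K\big(y^{p-2}(z^2+S^2)+|z|^p+S^p+y^{p-1}S+y^{p-2}|z|S\big).$$

Since $2|z|S\le z^2+S^2$ and $S\le Ny$, this is at most $K(|z|^p+y^{p-2}z^2+N^{p-1}y^{p-1}S)$. $\square$

Each layer $\{1/j<\gamma\le1/(j-1)\}$, $j\ge1$, has finite $\lambda$-measure. Arrange in one sequence $(T_q,x_q)$ the first, second, ... atoms of $\mu$ in each layer of positive measure. Every finite family of the $T_q$ has a density and is independent of $W$. The $T_q$ include all jump times of $X$, and $|\Delta X_{T_q}|\le\gamma(x_q)$. Let

$$J_q^h=h^{-1/2}\int_I\sigma_s\,dW_s,\qquad\text{where $I$ is the block containing }T_q.$$

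By (5) with $\Lambda=E$,

$$\mathbb E(|J_q^h|\mid\mathcal G_E)\le K.\tag{6}$$

PROPOSITION 1. *Under Assumption 2, as $h\to0$, we have $\widehat B(p,h)\to B(p)$ in $L^1$ if $p>2$. If $p>3$, then*

$$\frac{\widehat B(p,h)-B(p)}{\sqrt h}-\sum_{q:\,T_q\le t}f'(\Delta X_{T_q})J_q^h\longrightarrow0\quad\text{in }L^1.\tag{7}$$

The first assertion is classical [Lépingle (1976)], but it comes here at no extra cost.

PROOF. *Step 1.* Put

$$\Lambda=\{\gamma>\sqrt h\},\qquad c_r=\int_\Lambda\gamma^rd\lambda,\qquad\eta=\int\gamma\,(\gamma\wedge\sqrt h)\,d\lambda .$$

Then $\eta\le K$, and $\eta\to0$ by dominated convergence. Moreover,

$$\int_{\Lambda^c}\gamma^2d\lambda\le\eta,\qquad\sqrt h\,c_1\le\eta,\qquad h\lambda(\Lambda)\le\eta.\tag{8}$$

Fix a block $I$. Let $N$ be the number of atoms of $\mu$ in $I\times\Lambda$. Let $y_1,\dots,y_N$ be the corresponding jumps of $X$, and $\gamma_j\ge|y_j|$ the corresponding values of $\gamma$. Then

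$$\Delta_IX=z+\sum_jy_j,\qquad z=\int_I\sigma\,dW+\rho,\tag{9}$$

where

$$\rho=\int_I\Big(b_s-\int_\Lambda\delta(s,x)\lambda(dx)\Big)ds+\int_I\!\int_{\Lambda^c}\delta\,d(\mu-\nu).$$

By (8), the first term of $\rho$ is at most $Kh+\eta\sqrt h$ in modulus, and $\int_{\Lambda^c}\gamma^rd\lambda\le h^{r/2-1}\eta$ for $r\ge2$. So (5) gives, for $r\ge2$,

$$\mathbb E(|\rho|^r\mid\mathcal G_\Lambda)\le K_rh^{r/2}(h+\eta),\qquad\mathbb E(|z|^r\mid\mathcal G_\Lambda)\le K_rh^{r/2}.\tag{10}$$

*Step 2.* The variables $N$ and $\gamma_j$ are $\mathcal G_\Lambda$-measurable. The count $N$ is Poisson with mean $h\lambda(\Lambda)\le K$, and given $N$ the marks are i.i.d. with law $\lambda(\cdot\cap\Lambda)/\lambda(\Lambda)$. Hence

$$\mathbb E\sum_j\gamma_j^r=hc_r,\qquad \mathbb E\Big[N^{p-1}\sum_{j\ne l}\gamma_j^{p-1}\gamma_l\Big]=\mathbb E[(N+2)^{p-1}]\,h^2c_{p-1}c_1\le Kh^2c_{p-1}c_1 .$$

Together with (10), this shows that the bound of Lemma 2, applied to (9), has mean at most $K(h^{p/2}+h^2c_{p-2}+h^2c_{p-1}c_1)$. There are at most $t/h$ blocks.

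The terms of $B(p)$ not yet counted have a mark in $\Lambda^c$ or a time in $(h[t/h],t]$. Their sum has mean at most $K(h^{p/2-1}+h)$. Writing $R=\sum_Iz\sum_jf'(y_j)$, we obtain

$$\mathbb E\big|\widehat B(p,h)-B(p)-R\big|\le K\big(h^{p/2-1}+h+hc_{p-2}+hc_{p-1}c_1\big).\tag{11}$$

*Step 3.* If $p>2$, then $c_{p-2}\le K\lambda(\Lambda)$ and $c_{p-1}\le Kc_1$. By (8), the right side of (11) tends to $0$. By (10), $\mathbb E|R|\le K\sqrt h\,c_{p-1}\le K\eta$. This proves the first assertion.

If $p>3$, then $c_{p-2}\le Kc_1$ and $c_{p-1}\le K$, so the right side of (11) is $o(\sqrt h)$. By (10), replacing each $z$ by $\int_I\sigma\,dW$ changes $R/\sqrt h$ by at most $K\sqrt{h+\eta}$ in $L^1$. What we obtain is the series in (7), without the atoms having a mark in $\Lambda^c$ or a time in $(h[t/h],t]$. By (6) and (8), these atoms contribute at most $K(\eta+h)$ in $L^1$. $\square$

We now use (7) with $h=\Delta_n$ and with $h=k\Delta_n$. The time $T_q$ and the endpoints of its $\Delta_n$-block divide its $k\Delta_n$-block into four intervals. Define an integer $L_q^n$ and a number $u_q^n\in[0,1)$ by requiring that $(L_q^n+u_q^n)/k$ be the fractional part of $T_q/(k\Delta_n)$. The inner left, inner right, outer left and outer right intervals then have lengths $\Delta_n$ times

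$$u_q^n,\qquad1-u_q^n,\qquad L_q^n,\qquad k-1-L_q^n .$$

Let $\xi_q^n\in\mathbb R^4$ consist of the increments of $W/\sqrt{\Delta_n}$ over these intervals, in this order.

LEMMA 3. *For each $m$, the vector $(\xi_q^n)_{q\le m}$ converges stably to $m$ independent copies of (1), independent of $\mathcal F$.*

PROOF. Condition on $\mathbf T=(T_1,\dots,T_m)$. For $n$ large, the $4m$ intervals are disjoint. The coordinates of $(\xi_q^n)_{q\le m}$ are then independent centered Gaussian variables with the variances just listed, and their covariances with $W(g)$ are $O(\sqrt{\Delta_n})$. Therefore, a.s. and boundedly,

$$\mathbb E\big(e^{iW(g)+i\sum_qw_q\cdot\xi_q^n}\mid\mathbf T\big)-\mathbb E\big(e^{iW(g)}\big)\,\Phi\big(\mathbf T/(k\Delta_n)\big)\to0 .$$

Here $\Phi$ is bounded and $1$-periodic in each variable, and its mean over $[0,1]^m$ is $\prod_q\mathbb Ee^{iw_q\cdot\xi}$.

For any $\varphi\in L^1(\mathbb R^m)$, we have $\int\varphi(s)\Phi(s/\varepsilon)\,ds\to\int\varphi\cdot\int_{[0,1]^m}\Phi$ as $\varepsilon\to0$. This form of the Riemann–Lebesgue lemma is clear for indicators of boxes and extends by density. Take for $\varphi$ the density of $\mathbf T$ times $\psi$, and apply Lemma 1. $\square$

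PROOF OF THEOREM 2(a). Let $(a,a+h]$ be the block containing $T=T_q$. Given $\mathcal G_E$, the times $a$ and $T$ are known and $W$ is a Wiener process. By the isometry,

$$J_q^h-h^{-1/2}\big(\sigma_a(W_T-W_a)+\sigma_T(W_{a+h}-W_T)\big)$$

has second moment at most

$$\mathbb E\Big[\sup_{a\le s<T}(\sigma_s-\sigma_a)^2+\sup_{T\le s\le T+h}(\sigma_s-\sigma_T)^2\Big].$$

This tends to $0$ because $\sigma$ is bounded and càdlàg. Since also $\sigma_a\to\sigma_{T-}$, we get

$$
\begin{aligned}
J_q^{\Delta_n}&=\sigma_{T-}\xi_q^{n,1}+\sigma_T\xi_q^{n,2}+o_{\mathbb P}(1),\\
\sqrt k\,J_q^{k\Delta_n}-J_q^{\Delta_n}&=\sigma_{T-}\xi_q^{n,3}+\sigma_T\xi_q^{n,4}+o_{\mathbb P}(1).
\end{aligned}
$$

Consider the two series given by (7), the second multiplied by $\sqrt k$. By Lemma 3, their partial sums over $q\le m$ converge jointly and stably to the corresponding partial sums of $(Z,Z+Z')$. By (6), their tails have $L^1$ norm at most

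$$K\,\mathbb E\sum_{q>m}\gamma(x_q)^{p-1}1_{\{T_q\le t\}},$$

uniformly in $n$. This tends to $0$ as $m\to\infty$, because $\int\gamma^{p-1}d\lambda<\infty$. The stable convergence follows.

The conditional moments are read off (1) and (2), since $\mathbb EL=(k-1)/2$. If $\sigma_{T-}=\sigma_T$ at every jump time of $X$, then $Z$ and $Z'$ involve only $\xi^1+\xi^2$ and $\xi^3+\xi^4$. These are independent, with laws $N(0,1)$ and $N(0,k-1)$. $\square$

6.3. *Proof of Theorem 2(b).* We first reduce to a continuous process. Let $\tau=\inf\{s:\Delta X_s\ne0\}$ and $\ell_s=1_{\{s\le\tau\}}\lambda(\{x:\delta(s,x)\ne0\})$. Since $X$ has at most one jump in $[0,\tau]$, the compensation formula gives $\mathbb E\int_0^\infty\ell_s\,ds\le1$. So $\delta'_s=1_{\{s\le\tau\}}\int\delta(s,x)\lambda(dx)$ exists for almost all $s$, and $\delta_s'^2\le K\ell_s$ by Cauchy–Schwarz.

On $\Omega_t^c$, and up to time $t$, the compensated jump integral equals $-\int_0^\cdot\delta'_sds$. Rename $b-\delta'$ as $b$, and stop it when $\int_0^\cdot b_s^2ds$ reaches a large constant. It then suffices to treat

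$$X=X_0+\int_0^\cdot b_s\,ds+\int_0^\cdot\sigma_s\,dW_s,\qquad\int_0^tb_s^2\,ds\le K,\tag{12}$$

with $\sigma$ as in Assumption 2. For a process $H$, put

$$G^h(H)=\sqrt h\sum_IH_a\big(|U_I|^p-m_p\big).$$

PROPOSITION 2. *Under (12), if $p\ge2$ and $h\to0$, then*

$$h^{-1/2}\big(h^{1-p/2}\widehat B(p,h)-m_pA(p)\big)-G^h(|\sigma|^p)\longrightarrow0\quad\text{in }L^1.\tag{13}$$

PROOF. *Step 1.* Write $U=U_I$ and $\Delta_IX/\sqrt h=\sigma_aU+e$, so that

$$\sqrt h\,e=\int_Ib_s\,ds+\int_I(\sigma_s-\sigma_a)\,dW_s .$$

Let $r\ge2$. Cauchy–Schwarz, the Burkholder–Davis–Gundy inequality, (4) and the boundedness of $\sigma$ give

$$\mathbb E|e|^r\le K_r\,\mathbb E\Big(\int_Ib_s^2ds\Big)^{r/2}+\frac{K_r}h\int_I\mathbb E|\sigma_s-\sigma_a|^rds\le K_r\Big(\mathbb E\int_Ib_s^2ds+h\Big).$$

Hence $\sum_I\mathbb E|e|^r\le K_r$. By Hölder's inequality with exponents $3$ and $3/2$, it follows that $\sum_I\mathbb E(|U|^re^2)\le K_rh^{-1/3}$ for every $r\ge0$.

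Now apply (3) with $x=\sigma_aU$. The remainders contribute $O(h^{1/6})$ in $L^1$ to the left side of (13), and the interval $(h[t/h],t]$ contributes $O(\sqrt h)$. What is left is $\sum_I(\zeta_I-m_p\zeta'_I)$, where

$$\zeta_I=\sqrt h\,f'(\sigma_aU)\,e,\qquad\zeta'_I=h^{-1/2}\int_I\big(f(\sigma_s)-f(\sigma_a)\big)ds .$$

We have $\sum_I\mathbb E\zeta_I^2\le Kh^{2/3}$. By (3) and (4), also $\sum_I\mathbb E\zeta_I'^2\le Kh$ and $\sum_I|\mathbb E_a\zeta'_I|\le K\sqrt h$. Since martingale differences are orthogonal, it only remains to prove

$$\sum_I\mathbb E|\mathbb E_a\zeta_I|\to0.\tag{14}$$

*Step 2.* By homogeneity, $f'(\sigma_aU)=p^{-1}f'(\sigma_a)f'(U)$. Itô's formula applied to the Brownian martingale $\mathbb E_sf'(U)$ gives Clark's representation

$$f'(U)=h^{-1/2}\int_I\mathbb E_sf''(U)\,dW_s .$$

The isometry then yields the integration by parts formula

$$\mathbb E_a\zeta_I=\frac{f'(\sigma_a)}p\int_I\Big(\mathbb E_a[f'(U)b_s]+h^{-1/2}\,\mathbb E_a[f''(U)(\sigma_s-\sigma_a)]\Big)ds.\tag{15}$$

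For $s\in I$ we have

$$\mathbb E_af'(U)=0,\qquad\mathbb E_a[f''(U)(W_s-W_a)]=0,\qquad\mathbb E_a[f''(U)(\sigma_s^\perp-\sigma_a^\perp)]=0 .$$

The first two identities hold because $f'$ is odd and $f''$ is even. The third holds because $f''(U)$ is a constant plus a stochastic integral with respect to $W$ over $I$.

Let $\beta$ and $\tilde\beta$ be any square-integrable $\mathcal F_a$-measurable variables. By these identities, we may replace $b_s$ in (15) by $b_s-\beta$, and $\sigma_s-\sigma_a$ by $\int_a^s\tilde b_r\,dr+\int_a^s(\tilde\sigma_r-\tilde\beta)\,dW_r$. With $\|g\|_I^2=\mathbb E\int_Ig_s^2ds$, Cauchy–Schwarz gives

$$\mathbb E|\mathbb E_a\zeta_I|\le K\sqrt h\,\big(h+\|b-\beta\|_I+\|\tilde\sigma-\tilde\beta\|_I\big).$$

For $g\in L^2[0,t]$, let $P_hg$ be equal on each block to the average of $g$ over the preceding block, and to $0$ on the first block. Choose $\beta=P_hb$ and $\tilde\beta=P_h\tilde\sigma$. The sum in (14) is then at most

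$$K\big(\sqrt h+\|b-P_hb\|_{[0,t]}+\|\tilde\sigma-P_h\tilde\sigma\|_{[0,t]}\big).$$

The $P_h$ are contractions of $L^2[0,t]$, and $P_hg\to g$ for continuous $g$, hence for all $g$. Dominated convergence gives (14). $\square$

PROOF OF THEOREM 2(b). Apply (13) with $h=\Delta_n$ and with $h=k\Delta_n$. The pair in the theorem equals $\Gamma_n(|\sigma|^p)+o_{\mathbb P}(1)$, where

$$\Gamma_n(H)=\big(G^{\Delta_n}(H),\ k^{(p-1)/2}G^{k\Delta_n}(H)\big).$$

Let $t_l=lt/m$, and consider first $H=1_{[t_l,t_{l+1})}$. Each $k\Delta_n$-block inside $[t_l,t_{l+1})$ contributes $\sqrt{\Delta_n}\,\chi$ to $\Gamma_n(H)$, where

$$\chi=\Big(\sum_{j=1}^k\big(|V_j|^p-m_p\big),\ \Big|\sum_{j=1}^kV_j\Big|^p-k^{p/2}m_p\Big)$$

and the $V_j$ are the $k$ normalized increments of $W$ in that block. These vectors are i.i.d. over the blocks, centered, and have covariance $kC$. Being even in $(V_1,\dots,V_k)$, $\chi$ is uncorrelated with $\sum_jV_j$.

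Discard the boundedly many blocks that meet some $t_l$ or a discontinuity of the step function $g$. The classical central limit theorem then shows that $W(g)$ and the vectors $\Gamma_n(1_{[t_l,t_{l+1})})$, $0\le l<m$, converge jointly to independent Gaussian limits. The latter have law $N(0,(t/m)C)$. By Lemma 1 they converge stably, with limits independent of $\mathcal F$.

Let $H^m=|\sigma_{t_l}|^p$ on $[t_l,t_{l+1})$. By linearity, $\Gamma_n(H^m)$ converges stably to $(\int_0^t(H_s^m)^2ds)^{1/2}\,\Gamma$, where $\Gamma$ is $N(0,C)$ and independent of $\mathcal F$. By orthogonality and (4),

$$\mathbb E\big|\Gamma_n(|\sigma|^p)-\Gamma_n(H^m)\big|^2\le K\sup_{s<t}\mathbb E\big(|\sigma_s|^p-H^m_s\big)^2\le K/m .$$

Since $\int_0^t(H_s^m)^2ds\to A(2p)$ as $m\to\infty$, the result follows. $\square$

6.4. *Proof of Theorems 1 and 3.* We have $B(p)>0$ on $\Omega_t^j$, and $A(p)>0$ by Assumption 1(c). Theorem 1 follows on $\Omega_t^j$ from the first assertion of Proposition 1, and on $\Omega_t^c$ from Theorem 2(b).

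For Theorem 3, write

$$\widehat S_n-c=\frac{\widehat B(p,k\Delta_n)-c\,\widehat B(p,\Delta_n)}{\widehat B(p,\Delta_n)},$$

with $c=1$ in case (a) and $c=k^{p/2-1}$ in case (b). By Theorem 2, the stable limits are $Z'/B(p)$ and $(Y'-cY)/(m_pA(p))$. Finally, $C_{22}-2cC_{12}+c^2C_{11}=m_p^2M(p,k)$ in case (b). This quantity is positive, because $\chi^2-c\chi^1$, formed from the two components of $\chi$, is not constant. $\square$

6.5. *Proof of Theorem 4.* Nothing in this subsection is needed for Theorems 1–3. Here $h=\Delta_n$, $x_i=\Delta_i^nX/\sqrt h$ and $U_i=\Delta_i^nW/\sqrt h$.

LEMMA 4. *The following convergences hold in probability.*

(i) *$\widehat A(r)\to A(r)$ on $\Omega_t^c$, if $r\ge2$.*

(ii) *$\widetilde A(r,d)\to A(rd)$, if $0<r<2$.*

(iii) *$\widehat V_n^c\to0$, provided $\varpi>1/2-1/p$ for the first version.*

(iv) *$\widehat D(r)\to D(r)$, if $r>2$.*

(v) *$\widehat V_n^j\to0$ on $\Omega_t^c$.*

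PROOF. (i) Under (12), all moments of $x_i$ are bounded uniformly in $i$ and $n$. Hence $\mathbb P(\max_i|\Delta_i^nX|>v_n)\to0$, and Theorem 2(b) applies.

(ii) Under Assumption 2, $\mathbb E_{(i-1)h}x_i^2\le K$. Also $\sup_i\mathbb E|x_i-\sigma_{(i-1)h}U_i|\to0$, by (4) and (8)–(10). Let $g$ be continuous with polynomial growth, and suppose that the variables $g(x_i,\dots,x_{i+d-1})$ are uniformly integrable. Using (4) again, they can be replaced by $g(\sigma_{(i-1)h}U_i,\dots,\sigma_{(i-1)h}U_{i+d-1})$, with an error tending to $0$ in $L^1$ uniformly in $i$. After centering given $\mathcal F_{(i-1)h}$, the new variables have bounded variances and are uncorrelated at lags of $d$ or more. Therefore

$$h\sum_ig(x_i,\dots,x_{i+d-1})\xrightarrow{\ \mathbb P\ }\int_0^t\bar g(\sigma_s)\,ds,\qquad\bar g(y)=\mathbb E\,g(yV_1,\dots,yV_d).\tag{16}$$

This applies to $g(x)=\prod_j|x_j|^r$, since successive conditioning bounds the moments of order $2/r>1$.

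(iii) For the second version, use (ii). For the first, (16) with $g(x)=|x|^p(1-|x|)^+$ and Assumption 1(c) show that $1/\widehat A(p)$ is bounded in probability. Moreover, $\widehat V_n^c\le Kh(v_n/\sqrt h)^p/\widehat A(p)$, and $h(v_n/\sqrt h)^p\to0$.

(iv) Let $X^\varepsilon$ be $X$ without its jumps at atoms with $\gamma>\varepsilon$, and put $\omega_\varepsilon=\int_{\{\gamma\le\varepsilon\}}\gamma^2d\lambda$. The blocks containing no such atom contribute at most $\sum_i|\Delta_i^nX^\varepsilon|^r\hat s_i$ to $\widehat D(r)$. The inequalities behind (5) give

$$\mathbb E_{(i-1)h}|\Delta_i^nX^\varepsilon|^r\le K_\varepsilon h^{r/2}+Kh\omega_\varepsilon .$$

By successive conditioning, this contribution has mean at most $K_\varepsilon h^{r/2-1}+K\omega_\varepsilon$. Since $\omega_\varepsilon\to0$, it suffices to consider the block $i$ containing a given $T=T_q<t$. There $\Delta_i^nX\to\Delta X_T$, and we must show that $\hat s_i\to\sigma_{T-}^2+\sigma_T^2$.

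Take $\varepsilon$ so small that the layer of $T$ lies in $\Lambda=\{\gamma>\varepsilon\}$, and condition on $\mathcal G_\Lambda$. With probability tending to $1$, the window defining $\hat s_i$ lies in $[0,t]$ and contains no other atom with mark in $\Lambda$. We may therefore replace $x_j$ by $x_j^\varepsilon=\Delta_j^nX^\varepsilon/\sqrt h$.

Let $a$ be the left endpoint of either half of the window. Since $\sigma$ is bounded and càdlàg, the isometry gives, uniformly over the $j$ in that half,

$$\mathbb E(x_j^\varepsilon-\sigma_aU_j)^2\le K\omega_\varepsilon+o(1),\qquad\text{and hence}\qquad\mathbb P(|x_j^\varepsilon|>v_n/\sqrt h)\to0 .$$

By Cauchy–Schwarz, the contribution of this half is then within $K\sqrt{\omega_\varepsilon}+o(1)$ of $\sigma_a^2k_n^{-1}\sum_jU_j^2$ in $L^1$. By the law of large numbers, the latter tends to $\sigma_{T-}^2$ for the left half and to $\sigma_T^2$ for the right half. Let $\varepsilon\to0$.

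(v) Since $\hat s_i\le2v_n^2/h$, we have $\widehat V_n^j\le Kv_n^2\,\widehat B(2p-2,h)/\widehat B(p,h)^2$. On $\Omega_t^c$ the last ratio converges in probability, by Theorem 2(b). $\square$

PROOF OF THEOREM 4. By Theorem 3 and Lemma 4(i)–(ii), $(\widehat V_n^c)^{-1/2}(\widehat S_n-k^{p/2-1})$ converges in law to $N(0,1)$ given $\Omega_t^c$. By Theorem 3 and Lemma 4(iv), $(\widehat V_n^j)^{-1/2}(\widehat S_n-1)$ converges in law given $\Omega_t^j$. Its limit is centered with variance $1$, and is $N(0,1)$ in the absence of common jumps. This gives the levels, with Chebyshev's inequality for the first region in (b). The assertions on power follow from Theorem 1 and Lemma 4(iii) and (v). $\square$

## REFERENCES

AÏT-SAHALIA, Y. and JACOD, J. (2009). Testing for jumps in a discretely observed process. *Ann. Statist.* **37** 184–222.

ALDOUS, D. J. and EAGLESON, G. K. (1978). On mixing and stability of limit theorems. *Ann. Probab.* **6** 325–331.

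APPLEBAUM, D. (2009). *Lévy Processes and Stochastic Calculus*, 2nd ed. Cambridge Univ. Press.

BARNDORFF-NIELSEN, O. E., GRAVERSEN, S. E., JACOD, J., PODOLSKIJ, M. and SHEPHARD, N. (2006). A central limit theorem for realised power and bipower variations of continuous semimartingales. In *From Stochastic Calculus to Mathematical Finance*. Springer, Berlin.

CORCUERA, J. M., NUALART, D. and PODOLSKIJ, M. (2014). Asymptotics of weighted random sums. arXiv:1402.1414.

GUO, Y. (2026a). A fixed-time stable limit theorem for non-normalized functionals on irregular time grids. arXiv:2610.09570.

GUO, Y. (2026b). A note on quarticity estimation based on spot volatility. arXiv:2604.27665.

IKEDA, N. and WATANABE, S. (1989). *Stochastic Differential Equations and Diffusion Processes*, 2nd ed. North-Holland, Amsterdam.

JACOD, J. (2008). Asymptotic properties of realized power variations and related functionals of semimartingales. *Stochastic Process. Appl.* **118** 517–559.

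JACOD, J. and PROTTER, P. (1998). Asymptotic error distributions for the Euler method for stochastic differential equations. *Ann. Probab.* **26** 267–307.

JACOD, J. and PROTTER, P. (2012). *Discretization of Processes*. Springer, Heidelberg.

JACOD, J. and SHIRYAEV, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

LÉPINGLE, D. (1976). La variation d'ordre $p$ des semi-martingales. *Z. Wahrsch. Verw. Gebiete* **36** 295–316.

PODOLSKIJ, M., SCHMIDT, C. and VETTER, M. (2015). On U- and V-statistics for discontinuous Itô semimartingales. arXiv:1505.06119.

PODOLSKIJ, M. and VETTER, M. (2010). Understanding limit theorems for semimartingales: A short survey. *Statist. Neerlandica* **64** 329–351.

TUKEY, J. W. (1938). On the distribution of the fractional part of a statistical variable. *Mat. Sb.* **4** 561–562.
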